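\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,enumitem,mathtools,amssymb}
\usepackage[left=80pt,right=80pt]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\dd}{\,\textup{d}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Bistable waves with attractive cross-diffusion]{Traveling waves for competitive systems with attractive cross-diffusion: existence in the whole bistable range and invasion in both directions}
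\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of bistable traveling waves for a large class of strongly coupled two-species competitive systems in which the cross-diffusion is attractive. No parameter has to be small or large, and no comparison principle is used. The profiles need not be monotonic, but each of the two fluxes has a constant sign. We then show that the direction of the invasion is not determined by the parameters: in an explicit range of competition rates, the Potts--Petrovskii system with strong taxis has at least three waves, two of which move in opposite directions.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with strongly coupled systems of the form
\begin{equation}\label{eq:RD}
\begin{cases}
\partial_t u=\partial_x\left(d_{1,1}(u,v)\partial_x u+d_{1,2}(u,v)\partial_x v\right)+ug_1(u,v),\\
\partial_t v=\partial_x\left(d_{2,1}(u,v)\partial_x u+d_{2,2}(u,v)\partial_x v\right)+vg_2(u,v).
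\end{cases}
\end{equation}
Here $u$ and $v$ are the densities of two competing populations on the real line, $\bD=(d_{i,j})$ is the diffusion matrix, and the per capita growth rates $\bg=(g_1,g_2)$ make both $(1,0)$ and $(0,1)$ stable. We call the cross-diffusion \emph{attractive} if $d_{1,2}\leq0$ and $d_{2,1}\leq0$, so that neither population moves down the gradient of the other.

The leading example is the cross-taxis system of Potts and Petrovskii \cite{PP},
\begin{equation}\label{eq:PP}
\begin{cases}
\partial_t u=\partial_{xx}u-\gamma_1\partial_x(u\partial_x v)+u(1-u-k_1v),\\
\partial_t v=d\partial_{xx}v-\gamma_2\partial_x(v\partial_x u)+rv(1-v-k_2u),
\end{cases}
\end{equation}
with $d,r>0$, $k_1,k_2>1$ and $\gamma_1,\gamma_2\geq0$. A second example is competition with density-suppressed motility,
\begin{equation}\label{eq:DSM}
\begin{cases}
\partial_t u=\partial_{xx}(\mu(v)u)+u(1-u-k_1v),\\
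\partial_t v=d\partial_{xx}v+rv(1-v-k_2u),
\end{cases}
\end{equation}
where $\mu\in\mathscr{C}^2([0,1])$ is positive and nonincreasing.

A traveling wave is a solution depending only on $\xi=x-ct$ and connecting the two stable states. Its profile, still denoted $\bPhi=(u,v)$, solves
\begin{equation}\label{eq:TW}
-(\bD(\bPhi)\bPhi')'-c\bPhi'=\bF(\bPhi),\qquad\text{where }\bF=(ug_1,vg_2),
\end{equation}
with $\bPhi(-\infty)=(1,0)$ and $\bPhi(+\infty)=(0,1)$. The invader is $u$ if $c>0$ and $v$ if $c<0$.

For the Lotka--Volterra system, that is \eqref{eq:PP} with $\gamma_1=\gamma_2=0$, the wave exists and is monotonic, unique and stable, and $-2\sqrt{rd}<c<2$ \cite{Gardner,CG,Kanon,KF}. This theory depends on an order structure that cross-diffusion destroys. Girardin and Hilhorst \cite{GH} determined the infinite competition limit of the waves of \eqref{eq:RD}, but they had to assume that waves exist, and they left open their existence outside perturbative regimes. They also found that $\gamma_1$ and $\gamma_2$ have no effect in that limit, whereas in the simulations of \cite{PP} taxis can reverse an invasion.

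We solve the existence problem for attractive cross-diffusion. We then prove that taxis does reverse invasions at finite competition rates, though in an unexpected manner: the reversed wave coexists with waves moving in the original direction.

\subsection{Flux-monotone waves}
For a solution of \eqref{eq:TW}, let
\[
\bJ=(J_1,J_2)=\bD(\bPhi)\bPhi',
\]
so that $-J_1$ and $-J_2$ are the fluxes of the two populations. We say that the solution is \emph{flux-monotone} if $J_1\leq0\leq J_2$ everywhere: each population flows toward the territory of the other. For attractive cross-diffusion, this is weaker than $u'\leq0\leq v'$.

\subsection{Standing assumptions}
The coefficients are defined, and the solutions take their values, in a rectangle $\cR=[0,\bar u]\times[0,\bar v]$ with $\bar u,\bar v\geq1$.

\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item\label{A1} $\bD,\bg\in\mathscr{C}^1(\cR)$.
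\item\label{A2} $d_{1,1}$, $d_{2,2}$ and $\det\bD$ are positive.
\item\label{A3} $d_{1,2}\leq0$ and $d_{2,1}\leq0$.
\item\label{A4} $d_{1,2}=0$ if $u\in\{0,\bar u\}$, and $d_{2,1}=0$ if $v\in\{0,\bar v\}$.
\item\label{A5} The four entries of the Jacobian matrix $\Jac\bg$ are negative.
\item\label{A6} $g_1(1,0)=g_2(0,1)=0$, $g_1(0,1)<0$, $g_2(1,0)<0$, and $\det\Jac\bg<0$ at every zero of $\bg$.
\end{enumerate}

The growth rates in \eqref{eq:PP} and \eqref{eq:DSM} satisfy \ref{A5}--\ref{A6} for all $r>0$ and $k_1,k_2>1$. In the applications, the conditions at $\bar u$ and $\bar v$ in \ref{A4} are obtained by a truncation, which is then shown to be inactive.

\subsection{Statement of the main results}

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A6}. Then \eqref{eq:RD} has a traveling wave $(c,\bPhi)$ with $\bPhi\in\mathscr{C}^2(\R)$ and
\[
0<u<\bar u,\qquad 0<v<\bar v,\qquad J_1<0<J_2\qquad\text{in }\R.
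\]
Moreover, the speeds of the flux-monotone waves form a compact set.
\end{thm}

For \eqref{eq:PP}, the only remaining condition is ellipticity in the unit square.

\begin{cor}\label{cor:PP}
Let $d,r>0$, $k_1,k_2>1$ and $\gamma_1,\gamma_2\geq0$ with $\gamma_1\gamma_2<d$. Then \eqref{eq:PP} has a flux-monotone traveling wave with values in $(0,1)^2$.
\end{cor}

\begin{cor}\label{cor:triangular}
Let $\bD,\bg\in\mathscr{C}^1([0,+\infty)\times[0,1])$. Assume \ref{A5}--\ref{A6}, $d_{1,1},d_{2,2}>0$, $d_{2,1}=0$ and $-\Lambda ud_{1,1}\leq d_{1,2}\leq0$ for some constant $\Lambda$. Then \eqref{eq:RD} has a positive flux-monotone traveling wave. In particular, \eqref{eq:DSM} has one for all $d,r>0$ and $k_1,k_2>1$.
\end{cor}

The second theorem concerns a very aggressive species facing one that only diffuses. We denote by $v^\star=(k_2-1)/(k_1k_2-1)$ the second component of the coexistence state of \eqref{eq:PP}, and we measure the overlap of the two populations by $N(\bPhi)=\int_\R uv'$.

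\begin{thm}\label{thm:multi}
Fix $d,r>0$ and $k_1,k_2>1$, and consider \eqref{eq:PP} with $\gamma_1=\gamma$ and $\gamma_2=0$. The following holds for all sufficiently large $\gamma$, the limits being taken as $\gamma\to+\infty$.
\begin{enumerate}
\item There is a flux-monotone wave $(c_\gamma^-,\bPhi_\gamma^-)$ with
\[
c_\gamma^-\to-2\sqrt{rd},\qquad N(\bPhi^-_\gamma)\to0.
\]
\item If
\begin{equation}\label{eq:criterion}
k_1+\frac{3}{k_2}<4,
\end{equation}
there are two other flux-monotone waves $(c_\gamma^+,\bPhi_\gamma^+)$ and $(c_\gamma^0,\bPhi_\gamma^0)$, with
\[
c_\gamma^+\to+\infty,\qquad c_\gamma^0\to-2\sqrt{rd},\qquad N(\bPhi^0_\gamma)\to\frac{8(1-v^\star)^2}{9k_2}>0.
\]
\item The first components of $\bPhi^-_\gamma$ and $\bPhi^0_\gamma$ are not monotonic. If $d\leq1$ and $k_1>12k_2^2$, no traveling wave has two monotonic components.
\end{enumerate}
\end{thm}

When $k_1=k_2=k$, the condition \eqref{eq:criterion} reads $1<k<3$. In this range, whatever $d$ and $r$, each species can invade the other once $\gamma$ is large. The last item shows that Theorem \ref{thm:main} would be false with monotonic profiles in place of signed fluxes.

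\subsection{Organization of the paper}
Sections \ref{sec:existence} and \ref{sec:multi} contain the proofs of the two theorems. Section \ref{sec:discussion} discusses earlier work, the assumptions and the results. An upper bound specific to \eqref{eq:PP} is proved in Appendix \ref{app}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:existence}

For $L\in[1,+\infty]$, a \emph{front} on $[-L,L]$ is a flux-monotone solution $(c,\bPhi)$ of \eqref{eq:TW} with values in $\cR$ such that $\bPhi(-L)=(1,0)$ and $\bPhi(L)=(0,1)$. Values at $\pm\infty$ are understood as limits, so the fronts with $L=+\infty$ are the flux-monotone waves. We will count the fronts on bounded intervals with the Brouwer degree and let $L\to+\infty$.

The assumptions and the notion of front are invariant under the symmetry
\begin{equation}\label{eq:sym}
(u,v,\xi,c)\mapsto(v,u,-\xi,-c).
\end{equation}
The letters $C$ and $\kappa$ stand for positive constants that may change from line to line.

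\subsection{The potentials and the first estimates}
Let $\bP=(P_1,P_2)=\bJ+c\bPhi$. Then \eqref{eq:TW} is the first-order system
\begin{equation}\label{eq:ODE}
\bPhi'=\bD(\bPhi)^{-1}(\bP-c\bPhi),\qquad \bP'=-\bF(\bPhi).
\end{equation}
By \ref{A2}--\ref{A3}, the matrix $\bD^{-1}=(m_{i,j})$ has nonnegative entries and a positive diagonal. By \ref{A5}--\ref{A6}, the zeros of $\bF$ are $(0,0)$, $(1,0)$, $(0,1)$ and finitely many points of $(0,1)^2$. Since $|d_{1,2}|\leq Cu$, Gronwall's lemma shows that $u\equiv0$ if $u=J_1=0$ at one point. The same holds for $v$ and $J_2$.

By \ref{A4}, the solution of $\textup{d}u/\textup{d}v=-d_{1,2}/d_{1,1}$ through a point $(u,v)\in\cR$ stays in $\cR$ down to $v=0$. Let $U(u,v)$ be its value there. Then $U\in\mathscr{C}^1(\cR)$ and
\[
\partial_uU>0,\quad \partial_vU=\frac{d_{1,2}}{d_{1,1}}\partial_uU\leq0,\quad U(u,0)=u,\quad U(0,v)=0,\quad U(\bar u,v)=\bar u.
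\]
In particular $\kappa u\leq U\leq u$. Define $V$ symmetrically and let $W=V-U$. Along a solution,
\begin{equation}\label{eq:potentials}
J_1=\frac{d_{1,1}}{\partial_uU}\,U(\bPhi)',\qquad J_2=\frac{d_{2,2}}{\partial_vV}\,V(\bPhi)'.
\end{equation}
Thus a solution is flux-monotone exactly when $U(\bPhi)$ is nonincreasing and $V(\bPhi)$ is nondecreasing. Along a front, $U$ goes from $1$ to $0$ and $V$ from $0$ to $1$. The front is \emph{normalized} if $W(\bPhi(0))=0$. Since $\partial_vV\geq\kappa$ and $-C\leq\partial_uV\leq0$,
\begin{equation}\label{eq:order}
V(u_1,v_1)\leq V(u_2,v_2)\quad\Longrightarrow\quad v_1-v_2\leq C(u_1-u_2)^+,
\end{equation}
and the symmetric implication holds for $U$.

For a flux-monotone solution on an interval $I$ of length at least $1$, \eqref{eq:potentials} and the bound $|\bP'|\leq C$ give
\begin{equation}\label{eq:basic}
\int_I\left(|\bJ|+|\bPhi'|\right)\leq C,\qquad \sup_I|\bJ|\leq C(1+|c|).
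\end{equation}
At an infinite endpoint of $I$, $\bPhi$ therefore has a limit, and $\bJ$, being integrable and Lipschitz-continuous, tends to $0$. Both $\bP$ and $\bP'$ then converge, so the limit of $\bPhi$ is a zero of $\bF$.

\subsection{Strict signs of the fluxes}
The next lemma replaces the strong maximum principle. A zero of $J_1$ cannot always be excluded by a local argument. When it cannot, we show that it prevents the solution from reaching one of its two end states.

\begin{lem}\label{lem:strict}
Every front satisfies $J_1<0<J_2$ at every real point of $[-L,L]$.
\end{lem}

\begin{proof}
By \eqref{eq:sym}, it suffices to exclude $J_1(\xi_0)=0$. Write $\bPhi(\xi_0)=(u_0,v_0)$. Since $u\not\equiv0$, we have $u_0>0$, whence $\xi_0<L$.

If also $J_2(\xi_0)=0$, then $v_0>0$ and $\xi_0$ is an interior extremum of $J_1$ and of $J_2$. So $\bJ'$, $\bPhi'$ and $\bF(\bPhi)$ all vanish at $\xi_0$, and $\bPhi$ is constant, which is absurd. Hence $J_2(\xi_0)>0$, so that $u'(\xi_0)\geq0$ and $v'(\xi_0)>0$. By \ref{A5}, $g_1(\bPhi)$ has a negative derivative at $\xi_0$. We use the first equation in the two forms
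\begin{gather}
J_1'+cm_{1,1}J_1=-ug_1-cm_{1,2}J_2,\label{eq:local}\\
c(u(\xi)-u_0)+\int_{\xi_0}^\xi ug_1=-J_1(\xi)\geq0.\label{eq:global}
\end{gather}

\emph{Case 1: $g_1(u_0,v_0)\leq0$.} If $c\leq0$, the right-hand side of \eqref{eq:local} is positive just after $\xi_0$, and then so is $J_1$, a contradiction. Let $c>0$. For $\xi\geq\xi_0$, \eqref{eq:order} gives $v_0-v\leq C(u_0-u)^+$, hence $g_1(\bPhi)\leq C(u_0-u)^+$ by \ref{A5}. Now \eqref{eq:global} yields
\[
c(u_0-u(\xi))^+\leq C\int_{\xi_0}^\xi(u_0-u)^+.
\]
By Gronwall's lemma, $u\geq u_0$ for all $\xi\geq\xi_0$. This contradicts $u(L)=0$.

\emph{Case 2: $g_1(u_0,v_0)>0$.} Then $u_0<1$, whence $\xi_0>-L$. If $c\geq0$, the right-hand side of \eqref{eq:local} is negative near $\xi_0$, so $J_1>0$ just before $\xi_0$, a contradiction. Let $c<0$. For $\xi\leq\xi_0$, \eqref{eq:order} gives $v-v_0\leq C(u-u_0)^+$, hence $g_1(\bPhi)\geq-C(u-u_0)^+$, and \eqref{eq:global} yields
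\[
|c|(u(\xi)-u_0)^+\leq C\int_\xi^{\xi_0}(u-u_0)^+.
\]
So $u\leq u_0<1$ for all $\xi\leq\xi_0$. This contradicts $u(-L)=1$.
\end{proof}

It follows that $0<U,V<1$ in $(-L,L)$. Hence $0<u<\bar u$ and $0<v<\bar v$ there.

\subsection{Exclusion of the intermediate states}

\begin{lem}\label{lem:intermediate}
Let $c\geq0$ and $b\in\R\cup\{+\infty\}$. If $\bPhi$ is a nonconstant flux-monotone solution on $(-\infty,b]$ with $\bPhi(b)=(0,1)$, then $\bPhi(-\infty)=(1,0)$.
\end{lem}

\begin{proof}
The limit $\be=(e_1,e_2)=\bPhi(-\infty)$ is a zero of $\bF$, and $\bP(-\infty)=c\be$.

Suppose $e_1=0$. Then $U\equiv0$, so $u\equiv0$, and $v=V$ is nondecreasing and at most $1$. Thus $P_2$ is nonincreasing and $ce_2\geq P_2\geq J_2+ce_2$. So $J_2\equiv0$ and $\bPhi$ is constant, a contradiction.

Suppose $\be\in(0,1)^2$. The matrix $\Jac\bF(\be)$ has negative entries and a negative determinant, so its inverse has positive diagonal entries and negative off-diagonal entries. Since $\partial_uW<0<\partial_vW$, there are $\alpha,\beta>0$ such that
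\[
\nabla W(\be)\left(\Jac\bF(\be)\right)^{-1}=(-\alpha,\beta).
\]
By \eqref{eq:potentials}, $|\bPhi-\be|\leq C(W(\bPhi)-W(\be))$. The right-hand side never vanishes, as $\bPhi$ would otherwise be constant on a half-line and then everywhere. Therefore, near $-\infty$,
\[
(\alpha P_1-\beta P_2)'=\beta vg_2-\alpha ug_1=(1+o(1))\left(W(\bPhi)-W(\be)\right)>0.
\]
Integrating from $-\infty$, we get $c\left(\alpha(u-e_1)-\beta(v-e_2)\right)>\beta J_2-\alpha J_1\geq0$. Hence $c>0$ and
\begin{equation}\label{eq:halfplane}
\beta(v-e_2)<\alpha(u-e_1)\quad\text{near }-\infty.
\end{equation}
Besides, \eqref{eq:order} and its symmetric version show that, at every point,
\begin{equation}\label{eq:implications}
u\geq e_1\ \Longrightarrow\ v\geq e_2,\qquad\qquad v\leq e_2\ \Longrightarrow\ u\leq e_1.
\end{equation}
By \eqref{eq:halfplane} and \eqref{eq:implications}, $u-e_1$ does not vanish near $-\infty$. So either $u>e_1$ near $-\infty$ or, by \eqref{eq:halfplane}, $v<e_2$ near $-\infty$.

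In the first case, as long as $u>e_1$, we have $v\geq e_2$ and $g_1<0$. Then $P_1-ce_1$ is positive and increasing, and $c(u-e_1)\geq P_1-ce_1$. So $u$ never returns to $e_1$. In the second case, as long as $v<e_2$, we have $u\leq e_1$, $g_2>0$ and $v\geq V(\be)>0$. Then $P_2-ce_2$ is negative and decreasing, and $c(v-e_2)\leq P_2-ce_2$. So $v$ never returns to $e_2$. Both conclusions contradict $\bPhi(b)=(0,1)$.
\end{proof}

\subsection{Estimates on the speed}

\begin{lem}\label{lem:speed}
The speeds of the normalized fronts are bounded, uniformly in $L\in[1,+\infty]$.
\end{lem}

\begin{proof}
By \eqref{eq:sym}, it is enough to exclude large positive speeds. If $L<+\infty$, let $b=L$. Otherwise let $b$ be any large real number; note that $P_1$ increases to $0$ near $+\infty$. In both cases $P_1(b)\leq0$. Write $U$ for $U(\bPhi)$ and let $y(\xi)=\int_\xi^bU$. For $\xi\leq b$ we have $J_1+cu\leq\int_\xi^bug_1\leq Cy$. So there are constants $\kappa_0,C_0>0$ with
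\[
U'\leq-2\kappa_0cU+C_0y.
\]
Assume $\kappa_0^2c^2\geq C_0$. Then $z=U-\kappa_0cy$ satisfies $z'\leq-\kappa_0cz$ and $z(b)\geq0$. Hence $z\geq0$ for $\xi\leq b$, and so $U'\leq-\kappa_0cU$. It follows that
\[
V(\bPhi(0))=U(\bPhi(0))\leq e^{-\kappa_0c},\qquad\int_{-1}^Lu\leq\frac Cc.
\]
For $c$ large, the first inequality gives $v\leq1/2$ in $[-1,0]$. Next, $V(\bPhi)\leq V(0,1)$ and \eqref{eq:order} give $v\leq1+Cu$, hence $g_2(\bPhi)\geq-Cu$. Since $P_2(L)\geq c$, we obtain for $\xi\in[-1,0]$
\[
J_2(\xi)=P_2(L)+\int_\xi^Lvg_2-cv(\xi)\geq\frac c2-\frac Cc.
\]
For $c$ large, this contradicts the first bound in \eqref{eq:basic}.
\end{proof}

The bound depends only on the $\mathscr{C}^1$ norms of $\bD$ and $\bg$, on $\cR$ and on the lower bounds in \ref{A2}.

\subsection{Compactness}
A \emph{path of systems} is a family $(\bD_s,\bg_s)_{s\in[0,1]}$, continuous in $\mathscr{C}^1(\cR)$, whose members satisfy \ref{A1}--\ref{A6}. Let $\Sigma_L$ be the set of triples $(s,c,\bPhi)$ such that $(c,\bPhi)$ is a normalized front on $[-L,L]$ of the system $s$. We view $\Sigma_L$ as a subset of $\R^6$ through the data $(s,c,\bPhi(0),\bJ(0))$.

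\begin{lem}\label{lem:compact}
The set $\Sigma_\infty$ is compact, and each of its neighborhoods contains $\Sigma_L$ for all large $L$.
\end{lem}

\begin{proof}
Let $(s_n,c_n,\bPhi_n)\in\Sigma_{L_n}$ with $L_n\to+\infty$, infinite values being allowed. We must find a limit point in $\Sigma_\infty$. By Lemma \ref{lem:speed} and \eqref{eq:basic}, up to extraction, $s_n\to s$, $c_n\to c$, and $\bPhi_n$ converges in $\mathscr{C}^1_{\textup{loc}}$ to a flux-monotone solution $\bPhi$ with $W_s(\bPhi(0))=0$. By \eqref{eq:sym}, we may assume $c\geq0$.

Since $W_s\leq v$, there is $\theta\in(0,1)$ such that $W_s<\theta$ at all zeros of $\bF_s$ except $(0,1)$. Let $\xi_n>0$ satisfy $W_{s_n}(\bPhi_n(\xi_n))=\theta$. Up to extraction, $L_n-\xi_n\to b\leq+\infty$ and $\bPhi_n(\xi_n+\cdot)$ converges to a flux-monotone solution $\bPsi$ on $(-\infty,b]$ with $W_s(\bPsi(0))=\theta$. We have $\bPsi(b)=(0,1)$, by the boundary condition if $b$ is finite and by the choice of $\theta$ otherwise. In particular $\bPsi$ is not constant, and Lemma \ref{lem:intermediate} gives $\bPsi(-\infty)=(1,0)$.

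If $(\xi_n)$ were unbounded, the normalization would give $W_s(\bPsi)\geq0$ everywhere, whereas $W_s(1,0)=-1$. So $(\xi_n)$ is bounded, $b=+\infty$, and $\bPhi$ is a shift of the wave $\bPsi$.
\end{proof}

\subsection{The index of a set of waves}
We call a subset \emph{isolated} if it is relatively open and closed.

\begin{prop}\label{prop:index}
To each isolated subset $K$ of the set of normalized flux-monotone waves of a system satisfying \ref{A1}--\ref{A6}, one can assign an integer $\ind K$ so that:
\begin{enumerate}
\item the index is additive on disjoint sets, and in particular $\ind\emptyset=0$;
\item if $K\subset\Sigma_\infty$ is isolated for a path of systems, the index of its slice at $s$ does not depend on $s$;
\item the set of all normalized flux-monotone waves has index $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $\bD^{-1}$, $\bF$ and $W$ to $\R^2$ by composing them with the projection onto $\cR$. Then \eqref{eq:ODE} has a global flow. For finite $L$ and $(j_1,j_2,c)\in\R^3$, solve it with $\bPhi(-L)=(1,0)$ and $\bJ(-L)=(j_1,j_2)$, and set
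\[
T(j_1,j_2,c)=\left(u(L),\,v(L)-1,\,W(\bPhi(0))\right).
\]
The map $T$ is continuous, also with respect to $s$ and $L$. Let $Z$ be the set of zeros of $T$ that correspond to fronts. It is compact by Lemma \ref{lem:speed} and \eqref{eq:basic}.

The set $Z$ is also open in $T^{-1}(0)$. Indeed, the inequalities $J_1<0<J_2$ on $[-L,L]$ given by Lemma \ref{lem:strict} persist under perturbation. A front lies in the interior of $\cR$ for $|\xi|<L$, and it meets $\partial\cR$ transversally at $\pm L$. For instance, \ref{A4} gives $v'(-L)=J_2/d_{2,2}>0$ and, if $\bar u=1$, $u'(-L)=J_1/d_{1,1}<0$. So nearby solutions with the same boundary values stay in $\cR$.

Both properties of $Z$ hold jointly in $(s,L)$ ranging over a compact set. Hence $T$ has a well-defined Brouwer degree on small neighborhoods of any isolated subset of $Z$. This degree is additive and invariant under deformation.

To compute the degree of the whole of $Z$, use the systems $((1-s)\mathbf{I}+s\bD,\,s\bg)$. They satisfy \ref{A1}--\ref{A6} for $s\in(0,1]$, and the bounds on $c$ and $\bJ$ are uniform in $s$. At $s=0$ we have $W=v-u$ in $\cR$, $u=1+j_1\ell$ and $v=j_2\ell$, where $\ell(\xi)=\int_0^{\xi+L}e^{-c\zeta}\dd\zeta$. Thus, when $\bPhi(0)\in\cR$,
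\[
T_1=1+j_1\ell(L),\qquad T_2=j_2\ell(L)-1,\qquad T_3=\frac{\ell(0)}{\ell(L)}(T_2-T_1)+\tanh\frac{cL}2.
\]
The only normalized front has $c=0$ and $j_2=-j_1=1/(2L)$. It satisfies $J_1<0<J_2$, and the Jacobian determinant of $T$ is positive there. So $Z$ has degree $1$ for every $L$.

Finally, let $K\subset\Sigma_\infty$ be isolated. Choose disjoint open neighborhoods $O$ and $O'$ of the compact sets $K$ and $\Sigma_\infty\setminus K$. By Lemma \ref{lem:compact}, $\Sigma_L\subset O\cup O'$ for large $L$, so $\Sigma_L\cap O$ is isolated in $\Sigma_L$. The degree of its slice at $s$ depends neither on $s$, nor on the large number $L$, nor on $O$. We take it as the index of the slice of $K$, a single system being treated as a constant path. The three properties follow.
\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:index} and Lemmas \ref{lem:strict} and \ref{lem:compact}.

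\subsection{Removal of the truncation}

\begin{proof}[Proof of Corollary \ref{cor:PP}]
Choose $m>1$ with $\gamma_1\gamma_2m^2<d$ and apply Theorem \ref{thm:main} to the truncated matrix \eqref{eq:truncated} with $(d_1,d_2)=(1,d)$. By Proposition \ref{prop:box}, the wave has values in $(0,1)^2$, where the truncation has no effect.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triangular}]
Take $\bar u=e^\Lambda+1$ and $\bar v=1$. Multiply $d_{1,2}$ by a smooth function of $u$ with values in $[0,1]$, equal to $1$ in $[0,e^\Lambda]$ and to $0$ at $\bar u$. The wave given by Theorem \ref{thm:main} satisfies $u'\leq\Lambda uv'$, because $J_1<0$ and $v'>0$. Hence $u\leq e^\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}

The parameters $d$, $r$ and $k_2$ are now fixed. For the deformations, we let $k_1$ vary in a compact subset of $(1,+\infty)$ and give the first species a diffusion rate $a\geq1$. With $f=1-u-k_1v$ and $h=1-v-k_2u$, the system reads
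\begin{equation}\label{eq:tri}
J_1=au'-\gamma uv',\qquad J_1'+cu'+uf=0,\qquad dv''+cv'+rvh=0.
\end{equation}
In this section, a \emph{wave} is a normalized flux-monotone wave with values in $[0,1]^2$. By Proposition \ref{prop:box}, these are exactly the normalized flux-monotone waves of the truncated system on $[0,2]^2$. So Proposition \ref{prop:index} applies to any path in the parameters $(a,\gamma,k_1)$ with $\gamma\geq0$.

\subsection{Preliminary identities}
Every wave has $v'>0$, so $v\in(0,1)$ can serve as the independent variable. We write $p=v'$ and use a dot for $\textup{d}/\textup{d}v$. Then
\begin{equation}\label{eq:phase}
\frac d2(p^2)\dot{}=-cp-rvh,\qquad J_1=p(a\dot u-\gamma u),\qquad \dot P_1=-\frac{uf}p,\qquad p(0)=p(1)=0.
\end{equation}

First, every wave satisfies
\begin{equation}\label{eq:lower}
c>-2\sqrt{rd}.
\end{equation}
Indeed, near $-\infty$ we have $h<0$, so $P_2>0$ and $y=v'/v>-c/d$. If $c\leq-2\sqrt{rd}$, the equation $dy'=-dy^2-cy-rh$ and the bound $h<1$ show that $y$ cannot decrease to $-c/(2d)$. Then $v$ is unbounded, which is absurd.

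Second, $\int_\R|J_1|\leq a+\gamma$, $|P_1'|\leq C$ and $|P_1-J_1|\leq|c|$. Therefore
\begin{equation}\label{eq:sqrt}
|J_1|+|P_1|\leq C\sqrt{a+\gamma}\qquad\text{as long as $c$ remains bounded.}
\end{equation}

Third, at a critical point of $h$ we have $k_2u'=-v'$, and \eqref{eq:tri} gives
\begin{equation}\label{eq:critical}
ah''=\frac{a+\gamma k_2u}{d}\,(cp+rvh)+\gamma p^2-cp+k_2uf.
\end{equation}

Finally, multiplying the equation for $J_1$ by $J_1$ and integrating by parts,
\begin{equation}\label{eq:maxwell}
c\int_\R u'J_1\dd\xi=a\left(\frac16-\frac{k_1}2\int_0^1u^2\dd v\right)+\gamma\int_0^1u^2f\dd v.
\end{equation}

\subsection{The limit of waves with bounded speeds}

\begin{lem}\label{lem:limit}
Consider a sequence of waves with $a=1$, $\gamma_n\to+\infty$, $k_{1,n}\to k_1>1$ and $c_n\to c_\infty\in\R$. Up to extraction, there is $\sigma\in[0,1]$ such that, as functions of $v$,
\[
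u_n\to u_\infty=\frac{1-v}{k_2}\,\mathbf{1}_{v>\sigma}\ \text{ in }L^1(0,1),\qquad p_n\to p_\infty\ \text{ uniformly},
\]
and $\{p_\infty>0\}=(0,\sigma)$. Moreover, $\sigma=1$ or $\sigma=(4v^\star-1)/3$. If $\sigma>0$, then $c_\infty=-2\sqrt{rd}$.
\end{lem}

\begin{proof}
We drop the subscript $n$.

\emph{Step 1: weak convergence.} By \eqref{eq:phase}, $\sup p^2\leq C(1+\sup p)$. So $p$ is bounded and $p^2$ is uniformly Lipschitz-continuous. Up to extraction, $p\to p_\infty$ uniformly and $u\to u_\infty\geq0$ weakly-$\star$ in $L^\infty(0,1)$, with
\begin{equation}\label{eq:plimit}
\frac d2(p_\infty^2)\dot{}=-c_\infty p_\infty-rv(1-v-k_2u_\infty)\quad\text{a.e.}
\end{equation}
By \eqref{eq:phase} and \eqref{eq:sqrt},
\[
\gamma\int_0^1p^2u\dd v=-\int_0^1(p^2)\dot{}\,u\dd v-\int_0^1pJ_1\dd v=O(\sqrt\gamma).
\]
Hence $u_\infty=0$ a.e.\ in $\{p_\infty>0\}$. A component of this open set cannot have a positive left endpoint, since \eqref{eq:plimit} would make $p_\infty^2$ decrease from $0$ there. So $\{p_\infty>0\}=(0,\sigma)$ for some $\sigma\in[0,1]$, and \eqref{eq:plimit} gives $u_\infty=(1-v)/k_2$ in $(\sigma,1)$.

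If $\sigma>0$, the graph of $p_\infty$ over $(0,\sigma)$ is a trajectory of the Fisher--KPP equation $dv''+c_\infty v'+rv(1-v)=0$ that leaves the origin within the quadrant $\{v>0,\ v'>0\}$. So the origin is an unstable node, that is $c_\infty\leq-2\sqrt{rd}$. Equality follows from \eqref{eq:lower}.

\emph{Step 2: strong convergence.} In $(0,\sigma)$, the convergence holds in $L^1$ because $u\geq0$. At a local maximum of $h$, \eqref{eq:critical} gives
\[
\frac{cp+rvh}{d}\leq|c|p+\frac C\gamma.
\]
At a negative local minimum, we have $k_2u\geq1-v$, and \eqref{eq:critical} gives
\[
\frac{cp+rvh}{d}\geq-\frac{p^2}{1-v}-|c|p-\frac C\gamma.
\]
In compact subsets of $(\sigma,1)$, where $p\to0$, local maxima of $h$ are thus at most $o(1)$ and local minima are at least $-o(1)$. Since $h\to0$ weakly there, every fixed subinterval contains a point at which $h=o(1)$. Taking such points on both sides of a given compact set, we conclude that $h\to0$ locally uniformly in $(\sigma,1)$. Hence $u\to u_\infty$ in $L^1(0,1)$ and
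\begin{equation}\label{eq:flimit}
f\to\left(k_1-\frac1{k_2}\right)(v^\star-v)\quad\text{locally uniformly in }(\sigma,1).
\end{equation}

\emph{Step 3: the value of $\sigma$.} Assume $\sigma<1$ and let $E=P_1^2/(2\gamma)$. Then $E(0)=c^2/(2\gamma)\to0$ and $E(1)=0$. By \eqref{eq:phase},
\begin{equation}\label{eq:JP}
J_1\dot P_1=uf(\gamma u-\dot u),\qquad \gamma u-\dot u>0.
\end{equation}
Where $|P_1|\geq2|c|$, we have $|P_1|\leq2|J_1|$, and thus $|\dot E|\leq C(u-\dot u/\gamma)$. Elsewhere $E\leq2c^2/\gamma$. So, for every interval $I\subset[0,1]$,
\begin{equation}\label{eq:osc}
\sup_IE-\inf_IE\leq C\int_Iu\dd v+\frac C\gamma.
\end{equation}
Now let $I$ be a compact subinterval of $(\sigma,1)\setminus\{v^\star\}$. By \eqref{eq:flimit}, $P_1$ is eventually monotonic in $I$, so $\int_I|\dot P_1|=O(\sqrt\gamma)$ by \eqref{eq:sqrt}. An integration by parts shows that $\int_Iuf\dot u=O(1)$. Since $P_1=J_1+cu$, \eqref{eq:JP} gives
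\[
\int_I\dot E\dd v=\int_Iu^2f\dd v+o(1).
\]
We use \eqref{eq:osc} on the parts of $[0,1]$ lying in $[0,\sigma+\eta]$, $[v^\star-\eta,v^\star+\eta]$ and $[1-\eta,1]$, and the last identity on the remaining intervals. Letting $n\to+\infty$ and then $\eta\to0$, we obtain
\[
0=\int_\sigma^1(1-v)^2(v^\star-v)\dd v=\frac{(1-\sigma)^3}{12}\left(4v^\star-1-3\sigma\right).\qedhere
\]
\end{proof}

\subsection{The index of the waves moving in a given direction}
When $u=(1-v)/k_2$, the right-hand side of \eqref{eq:maxwell} equals $aM_0+\gamma M_1$, where
\[
M_0=\frac16\left(1-\frac{k_1}{k_2^2}\right),\qquad M_1=\frac1{12k_2^2}\left(4-k_1-\frac3{k_2}\right).
\]
The conditions \eqref{eq:criterion}, $M_1>0$ and $v^\star>1/4$ are equivalent.

\begin{lem}\label{lem:direction}
Fix $k_1>1$, let $a=1$ and let $\gamma$ be large enough.
\begin{enumerate}
\item If $M_1>0$, no wave has zero speed and $\ind\{c>0\}=1$.
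\item If $M_0<0$ and $M_1<0$, no wave has zero speed and $\ind\{c<0\}=1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first consider general $a\geq1$ and $\gamma\geq0$. The terms $o(1)$ refer to $a+\gamma\to+\infty$ and are locally uniform in $k_1$.

\emph{Step 1: a one-sided bound.} We claim that
\begin{equation}\label{eq:onesided}
h\leq\frac{d(k_1-1)}{r(a+\gamma)}\qquad\text{if $c=0$, or if $c\geq0$ and $a\geq d$.}
\end{equation}
If $h$ is positive somewhere, it attains its maximum, since $h(-\infty)<0=h(+\infty)$. At that point, the terms containing $p$ in \eqref{eq:critical} have a nonnegative sum, and $f=h+(k_2-1)u-(k_1-1)v\geq-(k_1-1)v$. So
\[
(a+\gamma k_2u)\,rh\leq d(k_1-1)k_2u.
\]
Since $k_2u<1$ there, \eqref{eq:onesided} follows.

\emph{Step 2: standing waves.} If $c=0$, then $\int_0^1vh\dd v=0$ by \eqref{eq:phase}. Together with \eqref{eq:onesided}, this gives $\int_0^1v|h|\dd v=o(1)$. As $h$ is bounded, $u-(1-v)/k_2\to0$ in $L^1(0,1)$. By \eqref{eq:maxwell}, a wave with zero speed can therefore exist only if
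\begin{equation}\label{eq:standing}
\frac{aM_0+\gamma M_1}{a+\gamma}=o(1).
\end{equation}

\emph{Step 3: if $\gamma=0$, $M_0\neq0$ and $a$ is large, all speeds have the sign of $M_0$.} By \eqref{eq:maxwell}, $c$ has the sign of $S=\frac16-\frac{k_1}2\int_0^1u^2\dd v$. If $c\geq0$, then \eqref{eq:onesided} gives $0\leq S\leq M_0+o(1)$.

If $c\leq0$, then \eqref{eq:lower} and \eqref{eq:sqrt} give $|u'|\leq C/\sqrt a$. Fix $\eta>0$ and suppose that $v\geq\eta$ and $h\leq-\eta$ at some point. Since $v$ increases, $h\leq-\eta/2$ on a subsequent interval of length $\kappa\eta\sqrt a$. There, $dv''\geq r\eta^2/2$, which for large $a$ is incompatible with $v'>0$ and $v<1$. Hence $u\leq(1-v+\eta)/k_2$ for $v\geq\eta$ and large $a$. As $\eta$ is arbitrary, $0\geq S\geq M_0-o(1)$.

\emph{Step 4: deformation.} Let $M_1>0$. Starting from $(a,\gamma)=(1,\gamma_0)$, first decrease $k_1$, if necessary, to a fixed value in $(1,k_2^2)$. This increases $M_1$ and makes $M_0$ positive. Then move $(a,\gamma)$ along the segment from $(1,\gamma_0)$ to $(1+\gamma_0,0)$. For large $\gamma_0$, the quotient in \eqref{eq:standing} is bounded below along the whole path by a positive constant independent of $\gamma_0$. So no wave on the path has zero speed, and $\{c>0\}$ is isolated in $\Sigma_\infty$. At the end of the path this set contains all the waves, by Step 3. Its index is thus $1$.

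If $M_0<0$ and $M_1<0$, the same argument applies to $\{c<0\}$, with the segment alone as the path.
\end{proof}

\subsection{Existence of the three waves}

\begin{proof}[Proof of Theorem \ref{thm:multi} (1) and (2)]
Let $a=1$, let $k_1^0$ be the given value of $k_1$, and fix $k_1^1>\max(k_1^0,4,k_2^2)$. Consider the path of systems $k_1\in[k_1^0,k_1^1]$. The function $N=\int_0^1u\dd v$ is continuous on $\Sigma_\infty$, because $0\leq\int_{|\xi|>A}uv'\leq v(-A)+1-v(A)$ for all $A>0$.

By \eqref{eq:lower}, Lemma \ref{lem:limit} applies, up to extraction, to every sequence of waves with $c\leq0$ and $\gamma\to+\infty$. Either $\sigma=1$, and then $N\to0$ and $c\to-2\sqrt{rd}$; or $\sigma=(4v^\star-1)/3$, and then
\[
N\to\frac{(1-\sigma)^2}{2k_2}=\frac{8(1-v^\star)^2}{9k_2}.
\]
Let $2\nu>0$ be the minimum of the last expression over $k_1\in[k_1^0,k_1^1]$. For large $\gamma$, we deduce that along the path
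\[
K=\{c\leq0,\ N\leq\nu\}=\{c<0,\ N<\nu\}.
\]
So $K$ is isolated in $\Sigma_\infty$.

At $k_1=k_1^1$, both $M_0$ and $M_1$ are negative and $v^\star<1/4$, so only $\sigma=1$ can occur. For large $\gamma$, the slice of $K$ at $k_1^1$ thus consists of all the waves with negative speed. It has index $1$ by Lemma \ref{lem:direction}. Hence the slice $K^-$ at $k_1^0$ has index $1$ as well, and is not empty. Any choice of $(c^-_\gamma,\bPhi^-_\gamma)\in K^-$ proves (1).

Assume now \eqref{eq:criterion}, with $k_1=k_1^0$. By Lemma \ref{lem:direction}, the set of waves is the disjoint union of the isolated sets
\[
K^-,\qquad K^+=\{c>0\},\qquad K^0=\{c<0,\ N>\nu\},
\]
and $\ind K^+=1$. The total index is $1$, so $\ind K^0=-1$. Hence $K^+$ and $K^0$ are not empty. Since $v^\star>1/4$, both values of $\sigma$ in Lemma \ref{lem:limit} are positive, so every bounded sequence of speeds tends to $-2\sqrt{rd}$ as $\gamma\to+\infty$. The speeds in $K^+$ must therefore tend to $+\infty$. In $K^0$, the speeds tend to $-2\sqrt{rd}$ and $\sigma=(4v^\star-1)/3$, which gives the limit of $N$.
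\end{proof}

\subsection{Non-monotonicity of the profiles}

\begin{proof}[Proof of Theorem \ref{thm:multi} (3)]
We first show that a sequence as in Lemma \ref{lem:limit}, with $c\leq0$ and $\dot u\leq0$, has $\sigma=0$. If $0<\sigma<1$, then $u_\infty$ is not nonincreasing, a contradiction. Suppose $\sigma=1$. We have
\[
|P_1|=p|\dot u|+(\gamma p+|c|)u.
\]
In compact subsets of $(0,1)$, $p$ is bounded below, so $u\leq C|P_1|/\gamma$ and $|\dot P_1|\leq C|P_1|/\gamma$. Hence $P_1/P_1(1/2)\to1$ locally uniformly. By monotonicity, $\int_I|\dot u|\leq\sup_Iu=o(|P_1(1/2)|)$ on compact intervals $I\subset(0,1)$. It follows that $\gamma u/|P_1(1/2)|\to1/p_\infty$ in $L^1_{\textup{loc}}(0,1)$. So $p_\infty$ is positive and nondecreasing in $(0,1)$, which contradicts $p_\infty(1)=0$. As $\sigma>0$ for $K^-$ and $K^0$, the first assertion follows.

Now let $d\leq1$ and $k_1>12k_2^2$. A traveling wave with monotonic components has values in $[0,1]^2$ and is flux-monotone. Since $v^\star<1/4$, the above excludes $c\leq0$ for large $\gamma$. If $c>0$, the left-hand side of \eqref{eq:maxwell} is nonnegative. Dividing by $\gamma$ and using \eqref{eq:onesided}, we get
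\[
0\leq\frac1{6\gamma}+1-k_1\int_0^1u^2v\dd v\leq1-\frac{k_1}{12k_2^2}+o(1),
\]
which is false for large $\gamma$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{On the literature}

\subsubsection{Systems without cross-diffusion}
For a constant diagonal $\bD$, existence is due to Gardner \cite{Gardner} and Conley and Gardner \cite{CG}. Uniqueness and stability in the Lotka--Volterra case are treated in \cite{Kanon,KF}. The sign of the speed was obtained by Girardin and Nadin \cite{GN} in the segregation limit, and recently by Kenne \cite{Kenne} for symmetric kinetics and all competition rates larger than $1$; see also Ma, Xiao and Zhou \cite{MXZ}. Ruling out standing waves along a path of parameters, as we do in Lemma \ref{lem:direction}, is also the strategy of \cite{Kenne}. There the speed is a continuous function of the parameters. Here it is multivalued, and the index takes its place. Step 3 of that lemma concerns the near-degenerate regime studied by Alzahrani, Davidson and Dodds \cite{ADD}, and is included only for completeness.

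\subsubsection{Strongly coupled systems}
Bistable waves for the Shigesada--Kawasaki--Teramoto system \cite{SKT} were constructed by Wu and Zhao \cite{WZ} in a singular perturbation regime. The obstacles to a general existence theory are described in \cite[Section 3.2]{GH}. Other works concern fronts invading an unstable state, for instance for competition with chemotaxis \cite{ISS}, or for density-dependent motility when one species does not diffuse \cite{GIM}. We know of no earlier existence theorem covering the whole bistable range with cross-diffusion of arbitrary size.

\subsubsection{The methods}
Solving a normalized problem on bounded intervals by a degree argument goes back to Berestycki, Nicolaenko and Scheurer \cite{BNS}. Restricting a degree to monotonic profiles is classical for order-preserving systems \cite{Gardner,VVV}. For \eqref{eq:PP}, the potential $U$ is $ue^{-\gamma_1v}$, a standard change of unknown in taxis models (see \cite{FFH}). The new ingredients are the class of flux-monotone solutions and Lemmas \ref{lem:strict} and \ref{lem:intermediate}, which show that this class is open and compact although the system preserves no order.

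\subsection{On the standing assumptions}

\subsubsection{\ref{A2}}
Along a wave with $v'>0$, say, the system is parabolic only if $\det\bD>0$ at every value of the profile. We require this in the whole rectangle. For \eqref{eq:PP} it amounts to $\gamma_1\gamma_2<d$, which puts no bound on one taxis rate if the other is zero.

\subsubsection{\ref{A3}}
This is the substantial restriction. If $d_{1,2}>0$, then $m_{1,2}<0$, and the local arguments based on \eqref{eq:local} fail when $c\neq0$. Our results therefore do not cover repulsive cross-diffusion, and in particular not the system of \cite{SKT} with positive cross-diffusion rates. We have also left out the advection terms allowed in \cite{GH}. On the other hand, the diagonal rates may depend on both densities in an arbitrary way.

\subsubsection{\ref{A4}}
The conditions at $u=0$ and $v=0$ say that an absent species has no flux; they also appear in \cite{GH}. Those at $\bar u$ and $\bar v$ hold in volume-filling models, and serve only to confine the profiles.

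\subsection{On the results}

\subsubsection{Differences with the semilinear theory}
Existence survives attractive cross-diffusion, but monotonicity and uniqueness do not. The loss of monotonicity was anticipated in \cite{GH}. The speed of a bistable wave was also expected there to lie between the two monostable speeds, here $-2\sqrt{rd}$ and $2$, above a threshold competition rate. Since $c_\gamma^+\to+\infty$, this bound does not extend to the whole bistable range: an aggressive species can enter occupied territory much faster than it enters empty space.

\subsubsection{The direction of the invasion}
Bistable fronts moving in both directions are known for activator--inhibitor kinetics \cite{IMN,HM}. Theorem \ref{thm:multi} shows that movement alone produces them in a purely competitive system. Under \eqref{eq:criterion}, it confirms the observation of \cite{PP} that taxis can give a winning wave to a species that would otherwise lose. It also shows that strong taxis always comes with a losing wave, whose speed approaches that of $v$ in empty space.

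Lemma \ref{lem:limit} suggests the following interpretation of the losing wave. A steep front of $v$ draws the individuals of $u$ across it so quickly that they hardly compete on the way, and they die behind it. So $v$ meets almost no resistance and its front stays steep. By contrast, if the two populations overlap on a wide zone, competition keeps the gradient of $v$ small, and $u$ may advance.

We have not studied stability. The indices $1$, $-1$, $1$ of $K^-$, $K^0$, $K^+$ suggest two stable waves separated by an unstable one, but this remains a conjecture. Nor do we claim that \eqref{eq:criterion} is necessary for the existence of a wave with positive speed.

\appendix
\section{An upper bound for the cross-taxis system}\label{app}

Let $m>1$, $d_1,d_2>0$ and $\gamma_1,\gamma_2\geq0$ with $\gamma_1\gamma_2m^2<d_1d_2$. Let $\chi\in\mathscr{C}^1([0,m])$ satisfy $0\leq\chi(z)\leq z$, $\chi(z)=z$ in $[0,1]$ and $\chi(m)=0$. The matrix
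\begin{equation}\label{eq:truncated}
\bD=\begin{pmatrix}d_1&-\gamma_1\chi(u)\\-\gamma_2\chi(v)&d_2\end{pmatrix}
\end{equation}
satisfies \ref{A1}--\ref{A4} in $\cR=[0,m]^2$.

\begin{prop}\label{prop:box}
Assume \eqref{eq:truncated} and \ref{A1}--\ref{A6}. Then every flux-monotone wave satisfies $u<1$ and $v<1$.
\end{prop}

\begin{proof}
By \eqref{eq:sym}, we may assume $c\geq0$. Recall that $u,v>0$ and $J_1<0<J_2$. The form of $\bD$ implies that
\begin{equation}\label{eq:second}
\bPhi''=\bD^{-1}\bJ'\quad\text{wherever }u'v'=0.
\end{equation}

If $v\geq1$ somewhere, then $v$ attains its maximum. At that point $g_1<0$, $g_2<0$ and $u'=J_1/d_1<0$. So $J_1'=-cu'-ug_1>0$ and $J_2'=-vg_2>0$. Then \eqref{eq:second} gives $v''>0$, a contradiction. Hence $v<1$, and $V=ve^{-\gamma_2u/d_2}$ along the wave.

If $u\geq1$ somewhere, then $u$ attains its maximum at a point $\xi_0$, where $J_1'=-ug_1>0$. By \eqref{eq:second}, $u''(\xi_0)\leq0$ requires $J_2'(\xi_0)<0$. In terms of $B=J_2/v>0$, this reads
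\begin{equation}\label{eq:B}
-g_2(\bPhi(\xi_0))<\frac{cB(\xi_0)}{d_2}.
\end{equation}
For $\xi\leq\xi_0$ we have $u\leq u(\xi_0)$ and, since $V$ increases, $v\leq v(\xi_0)$. Thus $g_2(\bPhi)\geq g_2(\bPhi(\xi_0))$. The positive function $X=P_2/V=(c+B)e^{\gamma_2u/d_2}$ satisfies
\[
X'=e^{\gamma_2u/d_2}\left(-g_2-\frac{cB}{d_2}-\frac{B^2}{d_2}\right).
\]
At any $\xi\leq\xi_0$ where $X\geq X(\xi_0)$, we have $B\geq B(\xi_0)$. Then $B\geq\kappa X$, and \eqref{eq:B} gives $X'\leq-B^2/d_2\leq-\kappa X^2$. Consequently $X\geq X(\xi_0)$ and $(1/X)'\geq\kappa$ in the whole of $(-\infty,\xi_0]$. This contradicts the positivity of $X$.
\end{proof}

\end{document}
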